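\documentclass[nofootinbib,notitlepage,10pt,aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Dark energy genesis beyond perturbation theory:\\ exact solution, optimal bounds, and the role of noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If spacetime is granular at the Planck scale, matter may lose energy to its microscopic constituents, and in unimodular gravity this energy reappears as a cosmological constant.
Pellecchia, Perez and Ribisi recently modeled the process with an Ohmic bath of quantum gravity defects. They obtained the asymptotic value $\Lambda_*=\gamma m_pH_d/2$ for a massless field, without noise, and to first order in the diffusion parameter $\gamma$.
In this paper, we solve their equations exactly for every $\gamma$.
We show that this solution generates the largest cosmological constant among all forms of matter with $|p|\le\rho$, while dust generates the smallest among those with $0\le p\le\rho$.
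For any non-negative potential and a large class of unexcited baths with memory, the generated constant is strictly positive and lies below $\Lambda_*$ evaluated at the peak of the friction spectrum.
We then restore the thermal noise in the massless Ohmic model, and find that the expected late-time equilibrium with the defects does not occur: with probability one, the universe either recollapses or approaches empty de Sitter spacetime.
For weak friction and noise, the outcome is decided by a Gaussian variable with mean $\Lambda_*$ and variance $16\pi G\,T_d^4\Lambda_*$, where $T_d$ is the temperature of the defects. The universe recollapses when this variable is negative, and otherwise acquires it as its cosmological constant.
\end{abstract}

\maketitle

\section{Dissipation and the cosmological constant}\label{sec:intro}

Many approaches to quantum gravity describe smooth spacetime as the collective behavior of discrete constituents.
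A body moving through a medium made of molecules feels friction, and it has been suggested that matter propagating on such a spacetime should do the same~\cite{Liberati}.
Einstein's equations leave no room for this effect, since they imply local energy conservation.
Unimodular gravity (UG) does: the energy lost by matter accumulates in the cosmological term~\cite{Josset}, which provides a possible origin for dark energy~\cite{PerezSudarsky}.

Most studies of this mechanism prescribe a diffusion law and analyze its solutions (see, e.g., Refs.~\cite{Corral,Gomez}).
Pellecchia, Perez and Ribisi~\cite{PPR} instead derived one, by coupling a scalar field to a Caldeira-Leggett bath~\cite{CL} of hidden oscillators, which they call quantum gravity defects.
They found that a universe born with Hubble rate $H_d$ and no dark energy develops a cosmological constant approximately equal to
\begin{equation}\label{star}
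\Lambda_*\equiv\frac{\gamma\,m_pH_d}{2}\,,
\end{equation}
where $\gamma$ is the diffusion parameter and $m_p$ is the Planck mass.\vspace{2mm}

This result rests on four simplifications: it is of first order in $\gamma$, the field is massless, the bath is Ohmic, and the noise is discarded.
The era in which $\Lambda$ comes to dominate was reached only numerically.
As for the noise, the appendix of Ref.~\cite{PPR} argues that matter eventually equilibrates with the defects at their temperature $T_d$, and that $\Lambda$ is shifted by $8\pi G\,T_d^4$.

Here we go beyond each of these simplifications.
We find that the original equations are exactly solvable, and that Eq.~\eqref{star} is the leading term of an upper bound valid for general matter and general unexcited baths.
The noise, on the other hand, behaves differently from what was anticipated.
It does not lead to equilibrium, it makes $\Lambda$ a random variable, and it can cause the universe to recollapse.

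Some related results should be mentioned.
Cruz and Lepe~\cite{CruzLepe} have studied the thermodynamics of unimodular diffusion into a bath, and have shown that for a gas with conserved rest mass the growth of the cosmological term is limited by the initial thermal energy.
In Calogero's deterministic theory of diffusion, both recollapse and de Sitter expansion occur, depending on the initial data~\cite{Calogero,Alho}.
A cosmological term of random sign is familiar from causal set phenomenology~\cite{Everpresent}, where it keeps fluctuating instead of settling to a limit.
These works do not solve the model of Ref.~\cite{PPR}.\vspace{2mm}

The plan is the following.
In \autoref{sec:model}, we recall the model and derive a sum rule.
In \autoref{sec:exact}, we give the exact solution.
In \autoref{sec:matter} and \autoref{sec:memory}, we treat general matter and baths with memory.
In \autoref{sec:noise}, we include the noise.
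We conclude in \autoref{sec:conclusions}, and the two appendices contain the probabilistic proofs.

\section{Unimodular cosmology with a bath of defects}\label{sec:model}

Let us consider a spatially flat universe with scale factor $a(\tau)$, in which dissipation starts at $a=a_d$.
We use the volume variable $v=(a/a_d)^3$ and the unimodular time $dt=v\,d\tau$, with $t=\tau=0$ at the onset.
Dots denote derivatives with respect to $t$, so that $\dot v=3H$.
The Lagrangian of Ref.~\cite{PPR} is
\begin{equation}
\begin{aligned}
L={}&-\frac{\dot v^2}{24\pi G}+\frac12v^2\dot\phi^2-V(\phi)\\
&+\frac12\sum_\alpha\Big[\dot Q_\alpha^2-\omega_\alpha^2\Big(Q_\alpha+\frac{b_\alpha\phi}{\omega_\alpha^2}\Big)^2\Big],
\end{aligned}
\end{equation}
where $V$ is the renormalized potential. We take $V$ non-negative and twice continuously differentiable.

Eliminating the defects $Q_\alpha$ in the standard way~\cite{PPR,FLO}, one finds $\ddot v=-12\pi G\,v\dot\phi^2$ and
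\begin{equation}\label{gle}
\frac{d}{dt}\big(v^2\dot\phi\big)+\frac{dV}{d\phi}+\int_0^t\!\beta(t-t')\,\dot\phi(t')\,dt'=\xi(t)\,,
\end{equation}
with
\begin{equation}
\beta(t)=\sum_\alpha\frac{b_\alpha^2}{\omega_\alpha^2}\cos\omega_\alpha t\equiv\frac2\pi\int_0^\infty\!\eta(\omega)\cos\omega t\,d\omega\,.
\end{equation}
We call $\eta(\omega)\ge0$ the \textit{friction spectrum}.
The noise $\xi$ vanishes if the oscillators start at rest at their minima, in which case we say that the bath is \textit{cold}.

In the Ohmic case the spectrum is a constant, $\eta=\gamma m_p/2$, and the memory term reduces to $\eta\dot\phi$.
A thermal Ohmic bath produces Gaussian noise with $\langle\xi(t)\xi(t')\rangle=2\eta\,\Theta\,\delta(t-t')$, where $\Theta\equiv T_d^4$ is the equipartition energy density.\footnote{Ref.~\cite{PPR} gives the delta function full weight at the endpoint of the memory integral, so that its correlator (A4) corresponds to $\Theta=T_d^4/2$. Nothing below depends on this convention.}
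The cosmological term is defined by the Friedmann equation $3H^2=8\pi G\rho+\Lambda$. Initially $\Lambda=0$, $\rho=\rho_d>0$ and $H=H_d>0$.\vspace{2mm}

From now on, we measure times in units of $1/3H_d$ and $\phi$ in units of $\sqrt{2\rho_d}/3H_d$, and we define
\begin{equation}
\begin{gathered}
h=\frac{H}{H_d},\quad r=\frac{\rho}{\rho_d},\quad k=\frac{\rho+p}{2\rho_d},\quad\lambda=\frac{\Lambda}{3H_d^2},\\
u=\frac1v,\qquad \e=\frac{\eta}{3H_d},\qquad\sigma^2=\frac{\e\,\Theta}{\rho_d}.
\end{gathered}
\end{equation}
The gravitational equations become
\begin{equation}\label{grav}
\dot v=h\,,\qquad\dot h=-k\,u\,,\qquad h^2=r+\lambda\,,
\end{equation}
with $v=h=r=1$ at $t=0$.
For the scalar field, $k=v^2\dot\phi^2$ and $r=k+V/\rho_d$.
Differentiating $\lambda=h^2-r$ and using Eq.~\eqref{gle}, with $\beta$ and $\xi$ rescaled accordingly, gives
\begin{equation}\label{balance}
\dot\lambda=2\dot\phi\left[\int_0^t\beta(t-t')\,\dot\phi(t')\,dt'-\xi\right].
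\end{equation}
For a cold Ohmic bath this reads
\begin{equation}\label{ohmic}
\dot\lambda=2\e\,k\,u^2\,,\qquad\e=\frac{\gamma m_p}{6H_d}\,,
\end{equation}
which is the diffusion equation (37) of Ref.~\cite{PPR}.
Matter enters only through $\rho+p$, so we shall also apply this law to fluids.
In these units, Eq.~\eqref{star} is the statement $\lambda_\infty\simeq\e$.

We now make two observations that will be used throughout.
First, the Raychaudhuri equation $\dot h=-ku$ turns the accumulated dissipation into a geometric quantity,
\begin{equation}\label{sumrule}
D(t)\equiv\int_0^tk\,u^2\,dt'=\int_0^tu\,(-dh)\,.
\end{equation}
In the cold Ohmic case we thus have the sum rule $\lambda=2\e D$, whatever the matter content.

Second, suppose that $\lambda\ge0$ and $0\le k\le r$, the latter being the condition $|p|\le\rho$.
Then $d(vh)/dt=h^2-k\ge0$, so that $vh\ge1$.
Hence the universe keeps expanding, with $u\le h\le1$ and $1+2t\le v^2\le(1+t)^2$.
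In particular, $v$ and $\tau=\int u\,dt$ both diverge as $t\to\infty$.
Inserting $u\le h$ in Eq.~\eqref{sumrule}, we obtain
\begin{equation}\label{Dbound}
2D\le1-h^2\le1-\lambda\,.
\end{equation}

\section{The exact solution of Ohmic diffusion}\label{sec:exact}

Let us consider a cold Ohmic bath and a constant equation of state $p=w\rho$, so that $2k=(1+w)r$.
The key step is to use as time variable
\begin{equation}
s\equiv\int_0^tu^2\,dt'\,.
\end{equation}
This is Binet's substitution from celestial mechanics, where it also solves the Kepler problem with an inverse-square drag~\cite{MJ}.
For any matter content, Eq.~\eqref{grav} gives
\begin{equation}\label{binet}
\frac{du}{ds}=-h\,,\qquad\frac{d^2u}{ds^2}=\frac ku\,.
\end{equation}
Moreover, $r=h^2-\lambda$ and Eq.~\eqref{ohmic} imply
\begin{equation}\label{cont}
\frac{dr}{ds}=-(1+w)\Big(\frac hu+\e\Big)\,r\,,
\end{equation}
which integrates to $r=u^{1+w}e^{-(1+w)\e s}$.
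The whole dynamics is therefore contained in
\begin{equation}\label{master}
\frac{d^2u}{ds^2}=\frac{1+w}{2}\,e^{-(1+w)\e s}\,u^w\,,
\end{equation}
with $u=1$ and $du/ds=-1$ at $s=0$.\vspace{2mm}

For the massless field, $w=1$, this equation is linear.
In terms of $z=e^{-\e s}/\e$, which decreases from $z_d=1/\e$, it is the modified Bessel equation of order zero.
Using the Wronskian $I_0K_1+I_1K_0=1/z$ to impose the initial conditions, we find
\begin{equation}\label{solution}
\begin{aligned}
u&=A\,I_0(z)-B\,K_0(z)\,,\\
h&=\e z\,\big[A\,I_1(z)+B\,K_1(z)\big]\,,\\
r&=(\e z\,u)^2\,,
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{aligned}
A&=z_d\,[K_0(z_d)+K_1(z_d)]\,,\\
B&=z_d\,[I_0(z_d)-I_1(z_d)]\,.
\end{aligned}
\end{equation}
Together with $\lambda=h^2-r$ and $d\tau=ds/u$, this is the complete solution of the system (38) of Ref.~\cite{PPR}.

Both $A$ and $B$ are positive, and $K_0/I_0$ decreases strictly from $\infty$ to $0$.
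Thus $u$ has exactly one zero $z_\infty<z_d$, fixed by
\begin{equation}\label{zinf}
\frac{K_0(z_\infty)}{I_0(z_\infty)}=\frac{K_0(z_d)+K_1(z_d)}{I_0(z_d)-I_1(z_d)}\,.
\end{equation}
The zero is simple, so it corresponds to $\tau=\infty$.
There $r=0$, and the Wronskian gives $h_\infty=\e B/I_0(z_\infty)$.
We conclude that, \textit{for every $\gamma>0$, the universe approaches de Sitter spacetime with $\Lambda_\infty=3H_d^2\,\lambda_{\rm stiff}$, where}
\begin{equation}\label{exact}
\lambda_{\rm stiff}=\left[\frac{I_0(1/\e)-I_1(1/\e)}{I_0(z_\infty)}\right]^2.
\end{equation}

Let us examine the two limits, using the standard expansions of the Bessel functions~\cite{DLMF}.
For small $\e$ one has
\begin{equation}
\begin{aligned}
\e A&=\sqrt{2\pi\e}\;e^{-1/\e}\,\big[1+\tfrac18\e+\mathcal O(\e^2)\big]\,,\\
\e B&=\frac{\e^{3/2}\,e^{1/\e}}{2\sqrt{2\pi}}\,\big[1+\tfrac38\e+\mathcal O(\e^2)\big]\,.
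\end{aligned}
\end{equation}
Since $K_0/I_0=\pi e^{-2z}[1+\mathcal O(1/z)]$, Eq.~\eqref{zinf} gives $z_\infty=1/\e-\frac12\ln(4/\e)+\mathcal O(\e)$.
We can also write $\lambda_{\rm stiff}=\e^2AB/(I_0K_0)(z_\infty)$, where $2zI_0K_0=1+\mathcal O(z^{-2})$.
It follows that
\begin{equation}\label{weak}
\lambda_{\rm stiff}=\e-\frac{\e^2}{2}\Big(\ln\frac4\e-1\Big)+\mathcal O\big(\e^3\ln\e\big)\,.
\end{equation}
The first term is Eq.~\eqref{star}.
The second shows that $\Lambda_\infty$ is not analytic at $\gamma=0$, so it has no expansion in powers of $\gamma$ beyond first order.
Note also that the relevant parameter is $\gamma m_p/H_d$, which may be large even if $\gamma$ is small.

For large $\e$, the right-hand side of Eq.~\eqref{zinf} grows like $\e$, so that $z_\infty$ is exponentially small and
\begin{equation}\label{strong}
\lambda_{\rm stiff}=1-\frac1\e+\frac{3}{4\e^2}+\mathcal O(\e^{-3})\,.
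\end{equation}
The cosmological constant saturates at $3H_d^2$, as almost all the initial matter is converted into dark energy.\vspace{2mm}

Eq.~\eqref{master} is also linear for dust, $w=0$, where
\begin{equation}\label{dust}
u=1-s+\frac{\e s-1+e^{-\e s}}{2\e^2}\,.
\end{equation}
Since $\lambda$ increases strictly and $h^2\ge\lambda$, the slope $-h$ stays away from zero, and $u$ vanishes at a finite $s$.
Calling $s_\infty$ the first zero, we obtain
\begin{equation}
\lambda_{\rm dust}=\Big[1-\frac{1-e^{-\e s_\infty}}{2\e}\Big]^2 .
\end{equation}

\section{The dependence on the matter content}\label{sec:matter}

We now keep the cold Ohmic bath, but allow $w(t)\in[-1,1]$ to be any continuous function.
This includes a scalar field with any non-negative potential.
Eq.~\eqref{cont} still holds and shows that $r>0$, while $\lambda$ increases to a limit $\lambda_\infty\le1$.
We shall see that the two solutions just found are extremal.

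Let us take as a reference the solution with constant $w_0$, equal to $0$ or $1$, and write it as $\hat h(\lambda)$, $\hat u(\lambda)$ for $0\le\lambda<\hat\lambda_\infty$.
From Eqs.~\eqref{grav} and~\eqref{ohmic},
\begin{equation}
\frac{d\hat h}{d\lambda}=-\frac{1}{2\e\hat u}\,,\qquad
\frac{d\hat u}{d\lambda}=-\frac{\hat h}{\e(1+w_0)(\hat h^2-\lambda)}\,,
\end{equation}
and $\hat u\to0$ as $\lambda\to\hat\lambda_\infty$.
Any other solution obeys $\dot h=-\dot\lambda/(2\e u)$, $\dot u=-hu^2$ and $\dot\lambda=\e(1+w)ru^2$.
If $w\le w_0$, the differences $\Delta_h=h-\hat h(\lambda)$ and $\Delta_u=u-\hat u(\lambda)$ therefore satisfy
\begin{equation}\label{coop}
\begin{aligned}
\dot\Delta_h&=\frac{\dot\lambda}{2\e\,u\hat u}\,\Delta_u\,,\\
\dot\Delta_u&\le\frac{\dot\lambda\,(h\hat h+\lambda)}{\e(1+w_0)(h^2-\lambda)(\hat h^2-\lambda)}\,\Delta_h\,,
\end{aligned}
\end{equation}
as long as $\lambda<\hat\lambda_\infty$.

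Both coefficients are continuous and non-negative, so the usual comparison argument for cooperative systems applies.
Namely, the differences vanish initially, and Gr\"onwall's inequality for the sum of their positive parts gives $\Delta_h,\Delta_u\le0$.
Then $0<u\le\hat u(\lambda)$, which prevents $\lambda$ from reaching $\hat\lambda_\infty$ at a finite time.

If instead $w\ge w_0$, the inequality in Eq.~\eqref{coop} is reversed and $u\ge\hat u(\lambda)$.
Since $u\to0$, we cannot have $\lambda_\infty<\hat\lambda_\infty$.
We have thus shown that, \textit{at every coupling,}
\begin{equation}\label{optimal}
\begin{aligned}
\lambda_\infty&\le\lambda_{\rm stiff}&&\text{if }\;|p|\le\rho\,,\\
\lambda_\infty&\ge\lambda_{\rm dust}&&\text{if }\;0\le p\le\rho\,.
\end{aligned}
\end{equation}
These bounds are attained, and hence optimal.\vspace{2mm}

It is useful to have elementary versions of them.
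The sum rule and Eq.~\eqref{Dbound} give $\lambda\le\e(1-\lambda)$.
For the lower bound, let $0\le w\le1$.
The density $r=h^2-\lambda$ converges, and $\int k\,d\tau=1-h_\infty$ is finite with $k\ge r/2$. Therefore $r\to0$ and $\lambda_\infty=h_\infty^2$.
Taking $h$ as the independent variable, we have
\begin{equation}
\frac{d\ln u}{dh}=\frac hk\le\frac{2h}{h^2-h_\infty^2}\,,
\end{equation}
so that $u\ge(h^2-h_\infty^2)/(1-h_\infty^2)$.
The sum rule then yields
\begin{equation}
\lambda_\infty\ge\frac{2\e}{3}\,(1-\lambda_\infty)\,\frac{1+2h_\infty}{(1+h_\infty)^2}\ge\frac\e2\,(1-\lambda_\infty)\,.
\end{equation}
Consequently, for $0\le p\le\rho$,
\begin{equation}\label{sandwich}
\frac{\e}{2+\e}\le\lambda_\infty\le\frac{\e}{1+\e}\,,
\end{equation}
where the upper bound only requires $|p|\le\rho$.
The cosmological constant is thus known within a factor of two, for any coupling and any such equation of state.\vspace{2mm}

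The lower bound does not cover a massive field, whose pressure changes sign.
It is remarked in Ref.~\cite{PPR} that a mass $M$ should not alter the qualitative behavior. We can prove this uniformly in $M$, with the initial condition $\phi(0)=0$ adopted there.

With primes denoting $d/d\tau$ and $m=M/3H_d$, the field obeys $\phi''+\Gamma\phi'+m^2\phi=0$, where $0<\Gamma=h+\e u\le1+\e$.
Let us set $\phi'=\sqrt r\cos\vartheta$ and $m\phi=\sqrt r\sin\vartheta$, with $\vartheta(0)=0$ (we may assume $\phi'(0)>0$). Then
\begin{equation}
\vartheta'=m+\Gamma\sin\vartheta\cos\vartheta\,,\qquad r'=-2\Gamma r\cos^2\vartheta\,.
\end{equation}
The first equation gives $|\vartheta-m\tau|\le(1+\e)\tau/2$.
The second, together with $u'=-hu$, gives $ur\ge e^{-c\tau}$ with $c=3+2\e$.
Since $\lambda'=2\e\,ur\cos^2\vartheta$ and the slope of $\cos^2$ is at most one in absolute value,
\begin{equation}
\lambda_\infty\ge2\e\int_0^\infty e^{-c\tau}\Big[\cos^2m\tau-\frac{1+\e}{2}\,\tau\Big]d\tau\,.
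\end{equation}
The integral of $e^{-c\tau}\cos^2m\tau$ is at least $1/2c$, so that $\lambda_\infty\ge\e(2+\e)/(3+2\e)^2$.
Hence, \textit{for every mass and every coupling,}
\begin{equation}\label{massive}
\frac29\,\frac{\e}{1+\e}\le\lambda_\infty\le\frac{\e}{1+\e}\,.
\end{equation}

\section{Baths with memory}\label{sec:memory}

Let us now drop the Ohmic condition.
We consider a scalar field with any potential $V\ge0$, coupled to a cold bath whose spectrum $\e(\omega)=\eta(\omega)/3H_d$ is bounded and is the sum of a constant and an integrable function.
We denote its supremum by $\bar\e$, and assume that it is positive on a set of nonzero measure.
This class contains sub-bands of the Ohmic bath, super-Ohmic baths with a cutoff, and baths with a gap.

Energy can now flow back to the field, so $\lambda$ need not be monotonic.
However, integrating Eq.~\eqref{balance} and symmetrizing the double integral, we find
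\begin{equation}\label{spectral}
\lambda(t)=\frac2\pi\int_0^\infty\e(\omega)\,|F_t(\omega)|^2\,d\omega\,,
\end{equation}
where $F_t(\omega)=\int_0^te^{-i\omega t'}\dot\phi(t')\,dt'$.
This is the energy stored in the defects, and its positivity expresses the passivity of the bath~\cite{FLO}.

Since $\lambda\ge0$, the second observation of \autoref{sec:model} applies.
It bounds $v$, $1/v$, $h$, $\dot\phi$ and $\phi$ on bounded time intervals. The kernel is a delta function plus a bounded continuous function, so the solution exists for all $t>0$.
Moreover, $D=\int_0^t\dot\phi^2dt'$, and Plancherel's theorem together with Eq.~\eqref{Dbound} gives
\begin{equation}\label{planch}
\lambda\le2\bar\e D\le\bar\e\,(1-\lambda)\,.
\end{equation}
In particular, $\dot\phi$ is square integrable on $[0,\infty)$.
Therefore $F_t$ converges in $L^2$ to a function $F_\infty$, and $\lambda$ converges to the corresponding value of Eq.~\eqref{spectral}.

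One might think that this limit could vanish, with the field recovering all the energy it has lost.
This is forbidden by the fact that dissipation has a beginning.
The Fourier transform of a square-integrable function supported on a half-line is the boundary value of a function in the Hardy class $H^2$. Such a boundary value is nonzero almost everywhere, unless the function vanishes identically~\cite{Duren}.
Thus $\lambda_\infty=0$ would require $\dot\phi\equiv0$.

We conclude that, \textit{unless the field starts at rest at a critical point of $V$,}
\begin{equation}\label{general}
0<\lambda_\infty\le\frac{\bar\e}{1+\bar\e}\,.
\end{equation}
The Hubble rate decreases to a limit $h_\infty\ge\sqrt{\lambda_\infty}$, so the expansion is asymptotically de Sitter.\footnote{The difference $h_\infty^2-\lambda_\infty$ is the residual matter density, which may be nonzero if, for instance, the field settles in a false vacuum.}
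In physical units, the upper bound reads
\begin{equation}
\frac1{\Lambda_\infty}\ge\frac1{\Lambda_*}+\frac1{3H_d^2}\,,
\end{equation}
with $\Lambda_*$ computed from the peak of the friction spectrum.
Eqs.~\eqref{weak} and~\eqref{strong} show that it is asymptotically sharp at both weak and strong coupling.

\section{The thermal bath and the fate of the universe}\label{sec:noise}

We return to the Ohmic bath and restore the noise.
In terms of the momentum $q=v^2\dot\phi$, for which $k=q^2u^2$, Eq.~\eqref{gle} becomes
\begin{equation}\label{sde}
dq=-\Big(\frac{1}{2\rho_d}\frac{dV}{d\phi}+\e\,q\,u^2\Big)dt+\sigma\,dW\,,
\end{equation}
where $W$ is a standard Brownian motion.
We couple it to Eq.~\eqref{grav}, so that the backreaction of the noise on the geometry is retained in full.
The noise is additive, and there is no ambiguity in its interpretation.
It\^o's formula applied to $\lambda=h^2-r$ gives
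\begin{equation}\label{ito}
\lambda=2\e D-\sigma^2s-2\sigma\int_0^tq\,u^2\,dW\,.
\end{equation}

Now $\lambda$ can become negative, and the expansion may stop.
Let $t_c\le\infty$ be the first time at which $h=0$.
If it is finite, $v$ is afterwards concave and decreasing, and it reaches zero in a finite unimodular time. We call this a recollapse.

Two general facts follow from the monotonicity of $h$, for any potential and any $\e,\sigma>0$.
First, for $t<t_c$ we have $u\le1$, and so $D\le1$ by Eq.~\eqref{sumrule}.
The last term in Eq.~\eqref{ito} is a martingale with quadratic variation $4\sigma^2D\le4\sigma^2$.
It is therefore a time-changed Brownian motion, and the reflection principle~\cite{RY} gives
\begin{equation}\label{tail}
\Prob\Big(\sup_{t<t_c}\lambda>2\e+2\sigma x\Big)\le\Prob(|Z|>x)
\end{equation}
for $x>0$, where $Z$ denotes a standard normal variable.
The same representation bounds $r$ on bounded time intervals, so the solution cannot blow up before $t_c$.

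Second, $\int_0^{t_c}k\,u\,dt\le1$.
In a universe that expands forever, the kinetic energy density thus has zero average in cosmic time, and \textit{it cannot settle at its equipartition value}.

This contradicts the equilibrium obtained in the appendix of Ref.~\cite{PPR}, and it is instructive to see why.
There, a constant $\Lambda$ is taken to require a balance between friction and noise.
But the two drift terms in Eq.~\eqref{ito} both grow at a rate proportional to $u^2$, which is integrable in a de Sitter phase.
The total number of relaxation times available to the field, $\e s_\infty$, is then finite, and $\Lambda$ becomes constant because the bath decouples.\vspace{2mm}

For the massless field considered in that appendix, we can determine what happens instead.
In Appendix~\ref{app:fate} we prove the following dichotomy.

\textit{For all $\e,\sigma>0$, with probability one, either the universe recollapses, or it approaches de Sitter spacetime with}
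\begin{equation}\label{dS}
\lambda\to\lambda_\infty=h_\infty^2>0\,,\qquad r=\mathcal O\Big(\frac{\ln\ln v}{v}\Big)\,.
\end{equation}
\textit{Both outcomes have positive probability, and}
\begin{equation}\label{hot}
\Prob(t_c=\infty)\le\frac{12\max(1,\e)}{\sigma}\,.
\end{equation}

In particular, an eternal expansion with $H\to0$ has probability zero.\footnote{The proof of the dichotomy and of Eq.~\eqref{dS} does not use the value of $q(0)$. These two statements thus hold for any initial $\Lambda$, including one that contains the initial energy of the defects.}
Eq.~\eqref{hot} shows that, at fixed coupling, a very hot bath leads to recollapse with probability close to one.\vspace{2mm}

When both friction and noise are weak, we can also find the distribution of $\Lambda_\infty$.
Evaluating Eq.~\eqref{ito} on the unperturbed solution $q=1$, $v^2=1+2t$, and dropping the term $\sigma^2s$, suggests the variable
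\begin{equation}\label{X}
X\equiv\e-2\sigma\int_0^\infty\frac{dW}{1+2t}=\e+\sqrt2\,\sigma Z\,.
\end{equation}
This step needs justification, because $s$ diverges on the unperturbed solution, and because a small negative $\lambda$ eventually changes the geometry completely.
We provide it in Appendix~\ref{app:gauss}, where we prove the following.

\textit{Let $\e,\sigma\to0$, with no restriction on their ratio. With probability tending to one, the universe expands forever if $X>0$ and recollapses if $X<0$. In the first case, $(\lambda_\infty-X)/(\e+\sigma)\to0$ in probability.}

In physical units, the surviving universes have
\begin{equation}\label{gauss}
\Lambda_\infty\simeq\Lambda_*+\sqrt{16\pi G\,\Theta\,\Lambda_*}\;Z\,,
\end{equation}
conditioned on this quantity being positive, and
\begin{equation}\label{survival}
\Prob(t_c=\infty)=\Phi\left(\sqrt{\frac{\Lambda_*}{16\pi G\,\Theta}}\right)+o(1)\,,
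\end{equation}
where $\Phi$ is the standard normal distribution function.
The energy density $\Lambda_\infty/8\pi G$ is the heat given to the defects. Before conditioning, its variance is $2\Theta$ times its mean, which is the familiar fluctuation-dissipation relation for Gaussian dissipated work~\cite{Jarzynski}.
What is specific to gravity is that the sign of this heat selects the fate of the universe.

Eq.~\eqref{gauss} replaces the deterministic shift $8\pi G\Theta$ proposed in Ref.~\cite{PPR}.
The difference is largest for a Planckian bath.
If $\Theta\sim\rho_d\sim m_p^4$ and $\gamma\ll1$, one does not obtain a Planckian cosmological constant.
Rather, half of the universes recollapse, and the others have $\Lambda_\infty\sim\sqrt\gamma\,m_p^2$.

\section{Conclusions}\label{sec:conclusions}

In this work, we have studied the generation of dark energy by quantum gravity defects without expanding in the diffusion parameter.
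The massless Ohmic model is exactly solvable, with the asymptotic cosmological constant given by Eq.~\eqref{exact}.
This solution is the optimal upper bound for all matter satisfying the dominant energy condition.
Moreover, a strictly positive cosmological constant is generated by every cold bath in the class of \autoref{sec:memory}, with any non-negative potential, provided that the field moves at all.
In this respect, the mechanism of Ref.~\cite{PPR} is much more general than its original derivation suggested.

The same results limit what the mechanism can explain.
For a cold Ohmic bath, Eqs.~\eqref{sandwich} and~\eqref{massive} fix $\Lambda_\infty$ to be of the order of $\min(\Lambda_*,3H_d^2)$, both for matter with $0\le p\le\rho$ and for a field of any mass starting from $\phi=0$.
If dissipation starts in the early universe, the observed value must then come from a small $\gamma m_pH_d$. Neither strong coupling nor these changes in the matter content can suppress it.

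Thermal noise modifies the picture qualitatively.
There is no late-time equilibrium with the defects, and recollapse has positive probability at any nonzero temperature.
At weak coupling, Eq.~\eqref{star} is reliable only if $T_d^4\ll\Lambda_*/8\pi G$.
If $\Lambda_*$ is identified with the observed value, the defects must be colder than the meV scale of dark energy.\vspace{2mm}

Several questions remain open.
The dichotomy and the Gaussian law have been proved only for the massless field and the Ohmic bath.
For baths with memory we have shown positivity but no quantitative lower bound, so a gapped spectrum might still make $\Lambda_\infty$ small without a small coupling.
Finally, our analysis is classical and homogeneous. Since even weak thermal noise affects the fate of the universe, it would be important to know whether the zero-point fluctuations of the defects do the same.

\appendix

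\section{Recollapse or de Sitter}\label{app:fate}

Here and in the next appendix, $V=0$ and $q(0)=1$, so that
\begin{equation}\label{system}
\dot v=h\,,\quad\dot h=-\frac{q^2}{v^3}\,,\quad dq=-\frac{\e q}{v^2}\,dt+\sigma\,dW\,.
\end{equation}
We denote by $\mathcal F_t$ the history up to time $t$, and use standard results of stochastic calculus~\cite{RY}.
A subscript $0$ refers to a fixed time $t_0<t_c$.
Since friction can only reduce $q^2$, It\^o's formula gives
\begin{equation}\label{moment}
\big\langle q(t)^2\,\mathbf 1_{t<t_c}\,\big|\,\mathcal F_{t_0}\big\rangle\le q_0^2+\sigma^2(t-t_0)\,.
\end{equation}

\textit{Probability of recollapse.}
Let us consider the window $[t_0,t_0+\ell]$, with $\ell=\min(v_0/h_0,\,v_0^2/\e)$, and define
\begin{equation}
Y=\int_{t_0}^{t_0+\ell/2}\big[W(t+\ell/2)-W(t)\big]\,dt\,.
\end{equation}
This is the stochastic integral of a triangular function of height $\ell/2$. Hence $Y=(\ell^3/12)^{1/2}Z$, with $Z$ standard normal and independent of $\mathcal F_{t_0}$.

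Suppose that the universe expands throughout the window, so that $v_0\le v\le2v_0$ there.
We use Eq.~\eqref{system} to write $\sigma$ times the increment of $W$ as the increment of $q$ plus the friction term.
With integrals taken over the window, this gives
\begin{equation}
\sigma|Y|\le\Big(1+\frac{\e\ell}{2v_0^2}\Big)\int|q|\,dt\le\frac32\Big(\ell\int q^2dt\Big)^{1/2},
\end{equation}
that is, $\int q^2dt\ge\sigma^2\ell^2Z^2/27$.
On the other hand, $h_0\ge\int q^2v^{-3}dt\ge\int q^2dt/8v_0^3$.
Thus $Z^2\le216\,h_0v_0^3/\sigma^2\ell^2$.
Using $h_0\le1\le v_0$, we obtain
\begin{equation}\label{collapse}
\Prob(t_c=\infty\,|\,\mathcal F_{t_0})\le\Prob\Big(Z^2\le\frac{216}{\sigma^2}\max(v_0h_0^3,\e^2)\Big),
\end{equation}
where the probability on the right refers to $Z$ alone.

At $t_0=0$ the right-hand side is smaller than one, so recollapse has positive probability.
Eq.~\eqref{hot} follows from $\Prob(|Z|\le x)\le\sqrt{2/\pi}\,x$ and $\sqrt{432/\pi}<12$.\vspace{2mm}

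\textit{Exclusion of the marginal case.}
By L\'evy's zero-one law, the left-hand side of Eq.~\eqref{collapse} tends to one as $t_0\to\infty$, almost surely on the event $t_c=\infty$.
This is possible only if $vh^3\to\infty$.\footnote{It is enough to apply the law at integer times, since $h$ decreases and $v$ at most doubles in a unit interval.}
Since $d(v^{4/3})/dt=\frac43(vh^3)^{1/3}$, we deduce that
\begin{equation}\label{fast}
v/t^{3/4}\to\infty\quad\text{almost surely on }\{t_c=\infty\}\,.
\end{equation}
Let us now define, for $t\ge1$,
\begin{equation}
\begin{aligned}
J(t)&=\int_t^\infty q(t')^2\,\mathbf 1_{t'<t_c}\,t'^{-9/4}\,dt'\,,\\
R(t)&=t^{-3/4}\int_1^tJ(t')\,dt'\,.
\end{aligned}
\end{equation}
Eq.~\eqref{moment} gives $\langle J(t)\rangle\le Ct^{-1/4}$ for a constant $C$, and so $\langle R(t)\rangle\le4C/3$.
By Fatou's lemma, $\liminf_{t\to\infty}R(t)$ is almost surely finite.

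Suppose that $t_c=\infty$ and $h_\infty=0$, so that $h(t)=\int_t^\infty q^2v^{-3}dt'$.
By Eq.~\eqref{fast}, $v\ge t^{3/4}$ after some time $t_1\ge1$, and then $h\le J$.
Integrating, $v(t)\le v(t_1)+t^{3/4}R(t)$, which contradicts Eq.~\eqref{fast}.
This event therefore has probability zero.\vspace{2mm}

\textit{Dilution of matter.}
If $t_c=\infty$ and $h_\infty>0$, then $v\sim h_\infty t$ and $s_\infty$ is finite.
The solution of the equation for $q$ is
\begin{equation}
q=e^{-\e s}\Big(1+\sigma\int_0^te^{\e s}\,dW\Big)\,,
\end{equation}
and the quadratic variation of the stochastic integral is at most $e^{2\e s_\infty}t$.
The law of the iterated logarithm gives $q^2=\mathcal O(t\ln\ln t)$.
Since $r=q^2/v^2$, Eq.~\eqref{dS} follows.\vspace{2mm}

\textit{Probability of survival.}
Let $0<\delta\le1/2$.
Until $h$ has dropped to $(1-\delta)h_0$, we have $v\ge v_0+h_0(t-t_0)/2$.
By Eq.~\eqref{moment}, the expected decrease of $h$ up to that time is at most
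\begin{equation}
\int_0^\infty\frac{(q_0^2+\sigma^2x)\,dx}{(v_0+h_0x/2)^3}=\frac{r_0}{h_0}+\frac{2\sigma^2}{v_0h_0^2}\,.
\end{equation}
Markov's inequality then gives
\begin{equation}\label{escape}
\Prob\big(h\text{ reaches }(1-\delta)h_0\,\big|\,\mathcal F_{t_0}\big)\le\frac1\delta\Big[\frac{r_0}{h_0^2}+\frac{2\sigma^2}{v_0h_0^3}\Big].
\end{equation}
On the noiseless solution~\eqref{solution}, the bracket tends to zero at late times. We choose $t_0$ such that it is smaller than $1/8$.
Writing Eq.~\eqref{system} for $q-\sigma W$ shows that the solution on $[0,t_0]$ depends continuously on the path $\sigma W$ in the uniform norm.
This path stays in any given neighborhood of zero with positive probability.
Hence, with positive probability, $t_0<t_c$ and the bracket is smaller than $1/4$.
Eq.~\eqref{escape} with $\delta=1/2$ then gives $\Prob(t_c=\infty)>0$, which completes the proof.

\section{The Gaussian limit}\label{app:gauss}

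Let $\mu=\e+\sigma\to0$ and $t_*=\mu^{-3/2}$.
We define $S$ as the smallest of $t_c$, $t_*$, and the first time at which $|q-1|=1/2$.
The strategy is to compute $\lambda(S)$, and then to show that it determines the subsequent evolution.\vspace{2mm}

\textit{Control up to time $S$.}
For $t\le S$, Eq.~\eqref{binet} gives $d^2u/ds^2=q^2u\ge u/4$ and $du/ds\le0$.
Integrating this inequality backwards from $s_2$ to $s_1<s_2$, we find
\begin{equation}\label{cosh}
u(s_1)\ge u(s_2)\cosh\frac{s_2-s_1}{2}\,.
\end{equation}
This has two consequences.
Taking $s_1=0$ and using $v\le1+t_*$,
\begin{equation}\label{slog}
s(S)\le2\ln(2+2t_*)=\mathcal O(\ln\mu^{-1})\,.
\end{equation}
Moreover, for any $t_1<S$,
\begin{equation}\label{tailL2}
\int_{t_1}^Sq^2u^4\,dt\le\frac94\int_{s(t_1)}^{s(S)}u^2\,ds\le\frac92\,u(t_1)^2\,.
\end{equation}

By Eq.~\eqref{system}, $|q-1|\le\frac32\e\,s(S)+\sigma\sup_{t\le t_*}|W|$ for $t\le S$.
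The right-hand side tends to zero in probability, because of Eq.~\eqref{slog} and $\sigma^2t_*\le\mu^{1/2}$.
Thus $S=\min(t_c,t_*)$ with probability tending to one.

Let $f=qu^2\,\mathbf 1_{t<S}$ and $f_0=1/(1+2t)$.
On any fixed interval $[0,t_1]$, the solution converges uniformly in probability to the one with $\e=\sigma=0$, for which $qu^2=u^2=f_0$.
Eq.~\eqref{tailL2} controls the remaining interval, with a bound that tends to $9/[2(1+2t_1)]$.
Since $t_1$ is arbitrary, $\int_0^\infty(f-f_0)^2dt\to0$ in probability, and hence also $\int_0^\infty(f-f_0)\,dW\to0$ in probability.
Now Eq.~\eqref{ito} reads
\begin{equation}
\lambda(S)=2\e\int_0^\infty f^2dt-\sigma^2s(S)-2\sigma\int_0^\infty f\,dW\,.
\end{equation}
Using $\int_0^\infty f_0^2\,dt=1/2$ and Eq.~\eqref{slog}, we conclude that
\begin{equation}\label{close}
\frac{\lambda(S)-X}{\mu}\to0\quad\text{in probability.}
\end{equation}

\textit{The two outcomes.}
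The variable $X/\mu$ has the form $(1-b)+\sqrt2\,bZ$ with $0<b<1$.
Its density on $[-1/4,1/4]$ is bounded uniformly in $b$. For small $\delta>0$, the event $|X|<2\delta\mu$ therefore has probability $\mathcal O(\delta)$, uniformly in $\e$ and $\sigma$.
We fix $\delta$ and discard this event.
By Eq.~\eqref{close}, with probability tending to one, $\lambda(S)$ then has the sign of $X$ and $|\lambda(S)|\ge\delta\mu$.

Suppose first that $\lambda(S)\le-\delta\mu$.
Then $r(S)\ge\delta\mu$, and so $v(S)^2\le9/(4\delta\mu)$.
If $S$ were equal to $t_*$, we would have
\begin{equation}
s(S)\ge\frac{t_*}{v(S)^2}\ge\frac49\,\delta\,\mu^{-1/2}\,,
\end{equation}
which contradicts Eq.~\eqref{slog} for small $\mu$.
Hence $S=t_c$, and the universe recollapses.

Suppose next that $\lambda(S)\ge\delta\mu$.
Then $h(S)^2\ge\delta\mu$, so that $S=t_*<t_c$.
Since $h$ decreases, $v(t_*)\ge h(t_*)\,t_*$, and at time $t_*$ we have
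\begin{equation}
\frac{r}{h^2}\le\frac{9\mu}{4\delta^2}\,,\qquad\frac{\sigma^2}{vh^3}\le\frac{\mu^{3/2}}{\delta^2}\,.
\end{equation}
The bracket in Eq.~\eqref{escape}, evaluated at $t_0=t_*$, thus tends to zero.
It follows that $t_c=\infty$ with probability tending to one, and that $h_\infty/h(t_*)\to1$ in probability.
Finally, $\lambda_\infty=h_\infty^2$ by Eq.~\eqref{dS}, while $\lambda(t_*)/h(t_*)^2=1-r/h^2\to1$.
Therefore $\lambda_\infty/\lambda(S)\to1$ in probability.
Since $X/\mu$ is bounded in probability, Eq.~\eqref{close} gives $(\lambda_\infty-X)/\mu\to0$.
Letting $\delta\to0$ proves the statement of \autoref{sec:noise}, and with it Eqs.~\eqref{gauss} and~\eqref{survival}.

\end{document}
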